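\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Tetrahedron maps of octahedron type and associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A consistent lattice equation of octahedron type, written in the invariants of a simply transitive symmetry group, becomes a tetrahedron map $R(x,y,z)=(u,v,w)$ with $v=xz$ and $y=wu$. We classify the birational maps of this kind on all connected complex algebraic groups, under the condition $R(x,e,z)=(e,xz,e)$. Each of them determines an associative algebra and is a reduction of a twisted potential KP equation over that algebra. A normal form and a criterion for gauge equivalence are obtained, and matrix algebras give two families with continuous moduli. On one--dimensional groups the condition can be dropped, and there are exactly four maps.
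\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to determine which solutions of the tetrahedron equation \cite{zamo} arise as symmetry reductions of lattice equations of octahedron type, when the field has an arbitrary number of components. The reduction was introduced by Kassotakis, Nieszporski, Papageorgiou and Tongas \cite{knpt}, on the model of the procedure for Yang--Baxter maps in \cite{ptv}. They applied it to known equations one at a time, and found a new scalar map and several multi--field maps. Such an analysis does not tell how many maps the method can produce.

The closest classification results concern a single component. Adler, Bobenko and Suris \cite{abs} found the consistent scalar equations of octahedron type, $\chi_1,\dots,\chi_5$. Sergeev \cite{sergeev}, see also \cite{kks}, listed the scalar maps defined by a local Yang--Baxter equation of a prescribed form. For several components there are many constructions. Non--commutative lattice KP equations go back to Nijhoff and Capel \cite{nc}, and tetrahedron maps have been obtained from pentagon maps \cite{ks,kas1,kas2}, from Desargues lattices \cite{dk} and from matrix refactorization \cite{kr,ikr}. In the non--commutative examples an algebra or a group is given at the outset. We know of no theorem saying that a list of multi--component maps of octahedron type is complete.

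Here we prove such a theorem. The field takes values in any connected complex algebraic group, and no algebra, Lax matrix or bound on the degree is assumed. Apart from nondegeneracy we require only that the map be \emph{unital}, $R(x,e,z)=(e,xz,e)$. We show that the group is then an open subset of an associative algebra $A$, and that in terms of the operations of $A$ the map reads
\begin{equation}\label{normal}
\begin{gathered}
u=(y-t)(1+\kappa t)^{-1},\qquad v=z+\zeta(z)(1+z\kappa)\,x,\qquad w=\zeta(u)^{-1}t,\\
\text{where}\quad t=\sigma(v^{-1}z)\,y .
\end{gathered}
\end{equation}
The element $\kappa\in A$ and the automorphism $\sigma$ of $A$ are arbitrary, and $\zeta$ is a character of the group with values in the centre of $A$ (Theorem \ref{main}).

Formula \eqref{normal} contains the scalar maps obtained in \cite{knpt} from $\chi_2$, $\chi_3$ and $\chi_4$, as well as the cyclic, complex and quaternionic maps of that paper. The scalar map of $\chi_1$ is not unital, and we show that it is the only exception in dimension one. In higher dimensions there are further non--unital maps. We give one, but we do not classify them. The BKP maps and the constrained vector extensions of \cite{knpt} lie outside the class considered.

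Section \ref{sec:setup} defines the class of maps and translates the tetrahedron equation into three identities. Section \ref{sec:alg} states the classification and proves that the maps \eqref{normal} are solutions. Section \ref{sec:conv} proves the converse. Scalar and matrix fields are treated case by case in Section \ref{sec:ex}, and Section \ref{sec:concl} lists some open problems.

\section{Tetrahedron maps and invariant lattice equations}\label{sec:setup}

Throughout, $G$ is a connected complex algebraic group of dimension $d\ge1$, with unit $e$ and Lie algebra $\g$. Its tangent spaces are identified with $\g$ by right translations. Generic means outside a proper Zariski closed subset. A birational map $R$ of $G^3$ is a \emph{tetrahedron map} if
\begin{equation}\label{te}
R^{(123)}R^{(145)}R^{(246)}R^{(356)}=R^{(356)}R^{(246)}R^{(145)}R^{(123)}
\end{equation}
as rational maps of $G^6$. Two maps are \emph{gauge equivalent} if they are conjugate by $h\times h\times h$ with $h$ birational.

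We use three standard facts on algebraic groups. A nonempty closed subset which is closed under multiplication is a subgroup. A rational map of connected groups which is generically multiplicative is a regular homomorphism. A birational homomorphism is an isomorphism.

\subsection{Maps of octahedron type}

Lower indices on a lattice field $f$ denote shifts. We split the six values on an octahedron into two triples,
\[
p=(p_1,p_2,p_3)=(f_1,f_2,f_3),\qquad q=(q_1,q_2,q_3)=(f_{12},f_{13},f_{23}).
\]
The transformations $(p,q)\mapsto(pg,qg')$, with $g,g'\in G$, have the invariants
\begin{equation}\label{inv}
\begin{aligned}
x&=p_1p_2^{-1},&\quad z&=p_2p_3^{-1},&\quad v&=p_1p_3^{-1}=xz,\\
w&=q_1q_2^{-1},& u&=q_2q_3^{-1},& y&=q_1q_3^{-1}=wu .
\end{aligned}
\end{equation}
For $G=\CC$ and $G=\CC^\times$ these are the differences and ratios used in \cite{knpt}.

\begin{defin}\label{def:oct}
Let $E\subset G^6$ be an irreducible subvariety, invariant under all $(p,q)\mapsto(pg,qg')$, whose six projections to $G^5$ are birational. The map $R:(x,y,z)\mapsto(u,v,w)$ defined by $E$ and \eqref{inv} is said to be of octahedron type. It is unital if, for generic $x,z$, the function $u$ is regular at $(x,e,z)$ and equal to $e$ there.
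\end{defin}

The condition on the projections says that the equation $E$ has a unique solution for each of its six variables, as an irreducible multi--affine scalar equation does. In terms of the map it says that $R$ is birational, $u$ is birational in each of $x,y,z$ separately, and $w$ is birational in $y$.

We write the equation in the solved form
\[
q_2=m_p(q_1,q_3),\qquad m_p(a,b)=u(x,ab^{-1},z)\,b .
\]
Thus $m_p$ depends on $p$ only through $(x,z)$, and $m_p(ag,bg)=m_p(a,b)g$. For a unital map $m_p$ is regular along the diagonal and $m_p(a,a)=a$. We abbreviate the subscript $(p_i,p_j,p_k)$, or $(f_i,f_j,f_k)$, to $ijk$.

Interchanging $p$ and $q$ in $E$ replaces $R$ by its \emph{dual} $R^*=\tau_{13}R^{-1}\tau_{13}$, where $\tau_{13}(x,y,z)=(z,y,x)$. Inversion clearly preserves \eqref{te}, and so does conjugation by $\tau_{13}$ \cite[Proposition 2.2]{knpt}. Hence the dual of a tetrahedron map of octahedron type is again one.

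\subsection{The tetrahedron equation on the hypercube}

Take generic values $f_1,f_2,f_3,f_4,f_{12},f_{23},f_{34}$ and put
\begin{equation}\label{level2}
f_{13}=m_{123}(f_{12},f_{23}),\quad f_{24}=m_{234}(f_{23},f_{34}),\quad f_{14}=m_{124}(f_{12},f_{24}).
\end{equation}
A superscript $(l)$ refers to the triple $p=(f_{il},f_{jl},f_{kl})$, where $i<j<k$ are the indices other than $l$.

\begin{prop}\label{prop:cons}
A map of octahedron type is a tetrahedron map if and only if
\begin{align}
m_{134}\big(m_{123}(a,b),c\big)&=m_{124}\big(a,m_{234}(b,c)\big),\label{A}\\
m^{(3)}(a,b)&=m^{(4)}\big(m^{(2)}(a,b),b\big),\label{B}\\
m^{(2)}(a,b)&=m^{(1)}\big(a,m^{(3)}(a,b)\big).\label{C}
\end{align}
In that case the five $f_{ij}$ other than $f_{13}$ form a generic point of $G^5$, and so do the five other than $f_{24}$.
\end{prop}

\begin{proof}
Write a generic point of $G^6$ as
\[
(f_1f_2^{-1},\ f_{12}f_{23}^{-1},\ f_2f_3^{-1},\ f_{123}f_{234}^{-1},\ f_{23}f_{34}^{-1},\ f_3f_4^{-1}).
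\]
The right side of \eqref{te} computes $f_{13},f_{134},f_{14},f_{124}$ in turn, by means of $m_{123}$, $m^{(3)}$, $m_{134}$, $m^{(1)}$. The left side computes $f_{24},f_{124},f_{14},f_{134}$ by means of $m_{234}$, $m^{(2)}$, $m_{124}$, $m^{(4)}$. On either side the result is
\[
(f_{134}f_{234}^{-1},\ f_{14}f_{34}^{-1},\ f_{124}f_{134}^{-1},\ f_1f_4^{-1},\ f_{12}f_{14}^{-1},\ f_{123}f_{124}^{-1}).
\]
So \eqref{te} says that the two values of $f_{14}$, $f_{134}$ and $f_{124}$ agree, which is \eqref{A}--\eqref{C}.

In \eqref{level2}, $f_{24}$ is birational in $f_4$ and independent of $f_1$, while $f_{14}$ is birational in $f_1$. This proves the first assertion on genericity. The second follows in the same way from $f_{14}=m_{134}(f_{13},f_{34})$.
\end{proof}

\section{Tetrahedron maps from associative algebras}\label{sec:alg}

\subsection{Twisted potential KP and its symmetries}

Let $A$ be an associative algebra with unit, of dimension $d$ over $\CC$. Fix $\kappa\in A$ and an automorphism $\sigma$ of $A$, and put $\widehat f=f(1+\kappa f)^{-1}$. We consider the lattice equation
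\begin{equation}\label{kp}
\sigma(f_1-f_2)\,\widehat f_{12}+\sigma(f_2-f_3)\,\widehat f_{23}+\sigma(f_3-f_1)\,\widehat f_{13}=0 .
\end{equation}
For $\sigma=\mathrm{id}$ and $\kappa=0$ this is the non--commutative potential KP equation. For $\sigma=\mathrm{id}$ and $\kappa=1$ it is the modified KP equation for $(1+f)^{-1}$, see \cite{nc}. We shall often use
\begin{equation}\label{diff}
\widehat a-\widehat b=(1+a\kappa)^{-1}(a-b)(1+\kappa b)^{-1}.
\end{equation}

Let $\mathcal G$ be the set of pairs $g=(b,\zeta)$ such that $1+b\kappa$ is invertible and $\zeta$ is a central unit of $A$ with $\zeta\kappa=\kappa$. These pairs form an algebraic group, acting on $A$ from the right by
\begin{equation}\label{action}
f\cdot g=\zeta(1+b\kappa)f+b .
\end{equation}
By \eqref{diff},
\begin{equation}\label{hataction}
\widehat{f\cdot g}=\widehat f\,\zeta(1+\kappa b)^{-1}+\widehat b .
\end{equation}
So $g$ multiplies differences of $f$ on the left, and differences of $\widehat f$ on the right. It follows that \eqref{kp} is invariant when $\mathcal G$ acts on the two triples independently.

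\begin{defin}
A datum is a quadruple $(A,\kappa,\sigma,G)$, where $G$ is a closed $d$--dimensional subgroup of $\mathcal G$ in which $0\in A$ has trivial stabilizer. Two data are equivalent if they are related by an isomorphism of algebras followed by a substitution
\begin{equation}\label{rescale}
\kappa\mapsto\kappa a^{-1},\qquad \sigma\mapsto a\,\sigma(\cdot)\,a^{-1},\qquad (b,\zeta)\mapsto(ab,\zeta),\qquad a\in A^\times .
\end{equation}
\end{defin}

The subgroup $\zeta=1$ is always a possible choice of $G$. In general the orbit map $(b,\zeta)\mapsto b$ identifies $G$ with an open subset of $A$. Then $\zeta$ becomes a function of $b$, the unit of $G$ is $0$, and the product of $x$ and $z$ in $G$ is $z+\zeta(z)(1+z\kappa)x$.

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] For every datum, \eqref{normal} is a unital tetrahedron map of octahedron type on $G$. Its lattice equation is \eqref{kp}.
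\item[(ii)] Every unital tetrahedron map of octahedron type, on any connected complex algebraic group, is gauge equivalent to one of these.
\item[(iii)] Two data give gauge equivalent maps if and only if they are equivalent.
\end{enumerate}
\end{thm}

The automorphism $\sigma$ need not fix $\kappa$ or preserve $G$. It is therefore more general than the twist by a symmetry of the map described in \cite{knpt,kas1}.

\subsection{The tetrahedron property}

Put $r(a;b,c)=(a-c)^{-1}(a-b)$, so that $1-r(a;b,c)=r(c;b,a)$. For six elements $X_{ij}\in A$ consider the relations
\begin{align}
r(X_{13};X_{23},X_{34})&=r(X_{14};X_{24},X_{34})\;r(X_{12};X_{23},X_{24}),\label{S1}\\
r(X_{24};X_{23},X_{12})&=r(X_{14};X_{13},X_{12})\;r(X_{34};X_{23},X_{13}).\label{S2}
\end{align}
They are forms of the non--commutative Schwarzian KP equation, see \cite{nc,dko}. The next lemma is its familiar link with potential KP.

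\begin{lem}\label{lem:skp}
Let $P_i,Y_{ij}\in A$ be a generic solution of
\begin{equation}\label{lin}
(P_i-P_k)Y_{ik}=(P_i-P_j)Y_{ij}+(P_j-P_k)Y_{jk},\qquad 1\le i<j<k\le4 .
\end{equation}
Then the $Y_{ij}$ satisfy \eqref{S1} and \eqref{S2}.
\end{lem}

\begin{proof}
The elements $\alpha_{ijk}=r(P_i;P_j,P_k)$ and $\beta_{ijk}=r(P_k;P_j,P_i)$ satisfy $\alpha_{124}=\alpha_{134}\alpha_{123}$ and $\beta_{134}=\beta_{124}\beta_{234}$. By \eqref{lin},
\[
\alpha_{ijk}=(Y_{ik}-Y_{jk})(Y_{ij}-Y_{jk})^{-1},\qquad
\beta_{ijk}=(Y_{ij}-Y_{ik})(Y_{ij}-Y_{jk})^{-1}.
\]
Substitute these in the two identities, and move the outer factors of each right side to the left side. This gives \eqref{S1} and \eqref{S2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Equation \eqref{kp} is linear in each $f_i$ and each $\widehat f_{ij}$, with generically invertible coefficients. Being invariant, it defines a map of octahedron type on $G$.

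To compute the map take $f_3=f_{23}=0$, so that $f_1=v$, $f_2=z$, $f_{12}=y$ and $f_{13}=u$. Then \eqref{kp} reads $\widehat u=(y-t)(1+\kappa y)^{-1}$, whence
\[
u=\widehat u\,(1-\kappa\widehat u)^{-1}=(y-t)(1+\kappa t)^{-1}.
\]
This gives $y-u=(1+u\kappa)t$. Since $y=u+\zeta(u)(1+u\kappa)w$, we obtain \eqref{normal}. The map is clearly unital.

The equation has the form \eqref{lin} with $P_i=\sigma(f_i)$ and $Y_{ij}=\widehat f_{ij}$. Both sides of \eqref{A} lead to
\[
(P_1-P_4)Y_{14}=(P_1-P_2)Y_{12}+(P_2-P_3)Y_{23}+(P_3-P_4)Y_{34},
\]
so \eqref{A} holds. In the coordinate $\widehat f$ we have $m_p(a,b)=\alpha a+(1-\alpha)b$ with $\alpha=\sigma(r(p_1;p_2,p_3))$. Hence \eqref{B} and \eqref{C} are equivalent to \eqref{S1} and \eqref{S2} for the $f_{ij}$. By Lemma \ref{lem:skp} these relations hold for the $\widehat f_{ij}$. Finally, \eqref{diff} gives
\[
r(\widehat a;\widehat b,\widehat c\,)=(1+\kappa c)\,r(a;b,c)\,(1+\kappa b)^{-1},
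\]
and the extra factors cancel in \eqref{S1} and \eqref{S2}.
\end{proof}

\section{Associative algebras from tetrahedron maps}\label{sec:conv}

In this section $R$ is a unital tetrahedron map of octahedron type on $G$. For generic $p$ the birational maps
\[
F_p=m_p(\cdot,e),\qquad H_p=m_p(e,\cdot)
\]
are regular at $e$ and fix it, and their Taylor coefficients are rational in $p$. Let $\alpha_p,\beta_p\in\mathrm{End}\,\g$ be their differentials at $e$. From $m_p(a,a)=a$ we get $\alpha_p+\beta_p=1$. We denote by $\mathcal B$ the subalgebra of $\mathrm{End}\,\g$ generated by $1$ and the $\alpha_p$.

\subsection{The tripodal form}

Identity \eqref{A} is the equation of generalized associativity, whose quasigroup solutions are isotopic to groups \cite{abh}. We apply that idea to germs at $e$. The outcome, formula \eqref{tripod} below, is a multi--component version of the tripodal form of \cite{abs}.

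\begin{lem}\label{lem:tripod}
For generic $p$ the operators $\alpha_p,\beta_p$ are invertible, and the following hold.
\begin{enumerate}
\item[(a)] Near $(e,e)$ we have $m_{123}(a,b)=F_{123}(a)*_{13}H_{123}(b)$, where $*_{13}$ is a local Lie group law with unit $e$ which does not depend on $p_2$.
\item[(b)] $H_{123}=F_{321}$.
\item[(c)] There is a rational map $\varphi:G\to\mathcal B$ such that, with $\varphi_i=\varphi(p_i)$, the differences $\varphi_i-\varphi_j$ are invertible and $\alpha_{123}=(\varphi_1-\varphi_3)^{-1}(\varphi_1-\varphi_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Setting two of $a,b,c$ equal to $e$ in \eqref{A} gives
\begin{equation}\label{FH}
F_{134}F_{123}=F_{124},\qquad F_{134}H_{123}=H_{124}F_{234},\qquad H_{134}=H_{124}H_{234}.
\end{equation}
The Jacobian of $F_p$ vanishes at $e$ to a finite order $\nu$, which is the same for all generic $p$. The first identity and the chain rule give $\nu\ge2\nu$. So $\nu=0$ and $\alpha_p$ is invertible. The third identity does the same for $\beta_p$.

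Define $s*_pt=m_p(F_p^{-1}s,H_p^{-1}t)$, an operation with unit $e$. We rewrite \eqref{A} in terms of these operations, using \eqref{FH}. At $b=e$ it says that $*_{134}=*_{124}$, so $*_{ijk}=*_{ik}$ is independent of $p_j$. At $c=e$ it says that $F_{134}$ is an isomorphism from $*_{13}$ to $*_{14}$. At $a=e$ it says that $H_{124}$ is an isomorphism from $*_{24}$ to $*_{14}$. Given this, the full identity says that $*_{14}$ is associative. This proves (a).

Fix generic $p_0,p_\infty\in G$. Let $*$ denote $*_{0\infty}$, and let $\iota$ be its inversion. The germ
\[
\Phi_{ij}=F_{0j\infty}H_{0ij}=H_{0i\infty}F_{ij\infty}
\]
is an isomorphism from $*_{ij}$ to $*$. By \eqref{FH} we have $\Phi_{13}F_{123}=\Phi_{12}$ and $\Phi_{13}H_{123}=\Phi_{23}$. Hence
\begin{equation}\label{tripod}
\Phi_{13}\big(m_{123}(a,b)\big)=\Phi_{12}(a)*\Phi_{23}(b).
\end{equation}
At $a=b$ this gives $\Phi_{12}(a)=\Phi_{13}(a)*\iota\Phi_{23}(a)$. Therefore $\Phi_{21}=\iota\Phi_{12}$, and
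\[
H_{123}=\Phi_{13}^{-1}\Phi_{23}=\Phi_{31}^{-1}\Phi_{32}=F_{321}.
\]
For (c), freeze $p_3$ at a generic value and let $\varphi(p_1)\in\mathcal B$ be the differential of $\Phi_{13}$ at $e$. The differential of every $\Phi_{ij}$ is then $\varphi_i-\varphi_j$, and (c) follows from $F_{123}=\Phi_{13}^{-1}\Phi_{12}$.
\end{proof}

The invariance of the equation in $q$ now makes the map rigid.

\begin{lem}\label{lem:rigid}
The map $(x,z)\mapsto(\alpha_p,z)$ is generically injective.
\end{lem}

\begin{proof}
By invariance, the derivative of $m_p(a,b)$ in $b$ depends on $(a,b)$ only through $ab^{-1}$. We may therefore write it as $\Lambda_p(u)$, where $u=m_p(a,b)b^{-1}=F_p(ab^{-1})$. Differentiating \eqref{A} in $c$ gives
\begin{equation}\label{pex}
\Lambda_{134}(u'u)=\Lambda_{124}(u')\,\Lambda_{234}(u).
\end{equation}
Here $u=f_{24}f_{34}^{-1}$ and $u'=f_{14}f_{24}^{-1}$ are independent variables for fixed $f_1,\dots,f_4$.

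Put $u'=e$, and use $\Lambda_p(e)=\beta_p$ and $\beta_{134}=\beta_{124}\beta_{234}$. We get $\beta_{134}^{-1}\Lambda_{134}=\beta_{234}^{-1}\Lambda_{234}$. Hence $\Lambda_p=\beta_p\Theta_z$, where $\Theta_z$ depends on $z$ only. So $H_p$ solves
\[
dH(b)=(1-\alpha_p)\,\Theta_z\big(H(b)b^{-1}\big),\qquad H(e)=e,
\]
and this problem has at most one solution. Thus $(\alpha_p,z)$ determines $H_p$, and with it $m_p(a,b)=H_p(ba^{-1})a$. Since $u$ is birational in $x$, it determines $x$.
\end{proof}

\subsection{The algebra}

Let $J_n$ be the algebraic group of $n$--jets of invertible germs of $G$ fixing $e$. Let $K_n\subset J_n\times G$ be the closure of the set of pairs $(j^nF_p,z^{-1})$. Identity \eqref{B} at $b=e$ gives $F^{(3)}=F^{(4)}F^{(2)}$, and
\[
z^{(3)}=f_{23}f_{34}^{-1}=z^{(2)}z^{(4)}.
\]
By Proposition \ref{prop:cons} the arguments $(x,z)$ of $F^{(2)}$ and $F^{(4)}$ are independent and generic. Hence $K_n$ is closed under multiplication, and is a connected algebraic group.

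By Lemma \ref{lem:rigid}, $(x,z)$ are birational coordinates on each $K_n$. So every $K_n$ projects isomorphically onto
\[
K=K_1\subset \mathrm{GL}(\g)\times G .
\]
We obtain a homomorphism from $K$ to the group of formal diffeomorphisms at $e$, which sends $(\alpha_p,z^{-1})$ to $F_p$.

Let $N=\{n:(n,e)\in K\}$. This group is normalized by every $\alpha_p$. The generic fibre of $K\to G$ is birational to $G$, with coordinate $x$. So $N$ is connected of dimension $d$, and for generic $p$ the following holds:
\begin{equation}\label{coset}
\text{for fixed $p_2,p_3$, the map $p_1\mapsto\alpha_{123}$ is birational onto a coset $N\alpha_p$.}
\end{equation}

\begin{lem}\label{lem:alg}
The linear span $A$ of $N$ is an algebra of dimension $d$, and $N=A^\times$.
\end{lem}

The proof shows that the closure of $N$ is a monoid which is smooth at its zero. That such monoids are closely related to algebras is known from the theory of algebraic monoids, see \cite{renner}. We argue directly.

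\begin{proof}
Let $M$ and $Z$ be the closures of $N$ and $\varphi(G)$ in $\mathrm{End}\,\g$. Both lie in $\mathcal B$. Fix a generic $p$. The map
\[
X\mapsto(X-\varphi_3)^{-1}(X-\varphi_2)=1-(X-\varphi_3)^{-1}(\varphi_2-\varphi_3)
\]
is an isomorphism between open subsets of $\mathrm{End}\,\g$. It sends $\varphi_2$ to $0$ and, by Lemma \ref{lem:tripod}(c) and \eqref{coset}, it sends $Z$ to $M\alpha_p$. Since $\varphi_2$ is a smooth point of $Z$, the set $M$ contains $0$ and is smooth there. Its tangent space $V=T_0M\subset A$ has dimension $d$, and
\begin{equation}\label{tangent}
T_{\varphi_2}Z=(\varphi_2-\varphi_3)\,V\alpha_p .
\end{equation}
Left and right multiplications by $N$ preserve $M$, and so do conjugations by the $\alpha_p$. Hence $V$ is an ideal of $A$ normalized by all $\alpha_p$.

Suppose that $V\ne A$, and let $I$ be the radical of $A$. Then $V+I\ne A$, so some nonzero central idempotent of $A/I$ annihilates $(V+I)/I$. It acts nontrivially on some quotient $I^k\g/I^{k+1}\g$, since otherwise its lifts to $A\subset\mathrm{End}\,\g$ would be nilpotent. For this $k$,
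\[
S=I^k\g\,/\,(V+I)I^k\g\ne0 .
\]
The $\alpha_p$ normalize $I$ and $V$, so $S$ is a $\mathcal B$--module, and $V$ acts on it by zero. By \eqref{tangent} the operator induced by $\varphi$ on $S$ has zero differential, and is constant. Then $\varphi_1-\varphi_2$ vanishes on $S$, although it is invertible.

This contradiction shows that $V=A$. Hence $\dim A=d$ and $M=A$. Being closed in $\mathrm{GL}(\g)$, the group $N$ equals $A^\times$.
\end{proof}

\subsection{Linear coordinates}

\begin{lem}\label{lem:Q}
For generic $\xi\in\g$ we have $A\xi=\g$. There is a birational map $Q:G\to\g$, locally invertible at $e$ and with $Q(e)=0$, such that
\begin{equation}\label{Qlin}
Q\big(m_p(a,b)\big)=\alpha_pQ(a)+\beta_pQ(b).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:alg}, $K$ contains the central element $(2,e)$. The corresponding formal diffeomorphism has linear part $2$, so it has no resonances. It is therefore linear in some formal coordinate $Q$ with $dQ(e)=1$. A formal map which commutes with multiplication by $2$ is linear. Hence $QF_p=\alpha_pQ$, and by Lemma \ref{lem:tripod}(b) also $QH_p=\beta_pQ$.

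The Jacobian of $F_p(y)$ with respect to $x$ is a nonzero power series in $y$. By \eqref{coset} it is, up to an invertible factor, the determinant of the linear map $A\to\g$, $a\mapsto a\alpha_pQ(y)$. This proves the first assertion.

In the coordinate $Q$, the identity $m_p(a,a)=a$ reads $\alpha_p\xi*_{13}\beta_p\xi=\xi$. With $\eta=\beta_p\xi$ it becomes
\[
\gamma\eta*_{13}\eta=\gamma\eta+\eta,\qquad
\gamma=\beta_p^{-1}\alpha_p=(\varphi_2-\varphi_3)^{-1}(\varphi_1-\varphi_2)=-\alpha_{213}.
\]
Now vary $p_2$. The law $*_{13}$ does not change, while $\gamma$ runs through a dense subset of a coset of $A^\times$. By the first assertion the pairs $(\gamma\eta,\eta)$ are dense in $\g^2$. Comparing homogeneous terms, we find that $*_{13}$ is addition. So $Q$ is the logarithm of this local Lie group, and it converges. Lemma \ref{lem:tripod}(a) gives \eqref{Qlin} near $(e,e)$.

It remains to prove that $Q$ is birational. Differentiating \eqref{Qlin} in $b$ at $b=e$ gives $dQ(u)\Lambda_p(u)=\beta_p$, so $dQ$ is rational. Since $N$ contains the scalars, there is a variation $\delta$ of $x$ with $\delta\alpha_p=\alpha_p$. Applying it to $QF_p=\alpha_pQ$ gives
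\[
Q(u)=dQ(u)\,\delta F_p(y),\qquad y=F_p^{-1}(u),
\]
so $Q$ is rational. Finally, fix generic $y,z$. Both $x\mapsto u$ and $x\mapsto\alpha_pQ(y)=Q(u)$ are birational, hence so is $Q$.
\end{proof}

We identify $\g$ with $A$ as a left $A$--module, so that $Q$ takes values in $A$. So far the $\alpha_p$ are only known to normalize $A$. The dual map shows that they belong to it.

\begin{lem}\label{lem:P}
There is a birational map $P:G\to A$, locally invertible at $e$ and with $P(e)=0$, such that $\alpha_p=r\big(P(p_1);P(p_2),P(p_3)\big)$.
\end{lem}

\begin{proof}
For $\xi\in\g$ put $\Psi_\xi(g)=\varphi(g)\xi$. For fixed $p_2,p_3$ we have
\[
\varphi_1=\varphi_3+(\varphi_2-\varphi_3)(1-\alpha)^{-1},
\]
where $\alpha=\alpha_{123}$ is a birational coordinate for $p_1$ with values in $A\alpha_p$. The equation $(1-\alpha)^{-1}\xi=\xi'$ means $\alpha\xi'=\xi'-\xi$, and for generic $\xi'$ it has exactly one solution $\alpha\in A\alpha_p$. Hence $(g,\xi)\mapsto(\Psi_\xi(g),\xi)$ is birational.

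By Lemma \ref{lem:tripod}(c) and \eqref{Qlin}, the lattice equation can be written as
\begin{equation}\label{dual}
\Psi_{\xi+\eta}(p_2)=\Psi_\xi(p_1)+\Psi_\eta(p_3),
\end{equation}
where $\xi=Q(q_1)-Q(q_2)$ and $\eta=Q(q_2)-Q(q_3)$. So $p_2$ is regular at a generic point of the locus $p_1=p_3$, and equals $p_1$ there. By invariance, $R^*$ is unital.

We may therefore apply Lemma \ref{lem:Q} to $R^*$. It gives a birational coordinate $P_0$, locally invertible at $e$, in which $p_2=\alpha^*p_1+\beta^*p_3$. Here $\alpha^*,\beta^*$ are invertible operators depending on $q$. Differentiate \eqref{dual} in this coordinate, once in $p_1$ and once in $p_3$. We find that $\Psi_{\xi+\eta}$ has zero second derivative. Hence $\varphi$ is an affine function of $P_0$, and $Z$ is an affine space of dimension $d$.

By \eqref{tangent} the direction of $Z$ is $(\varphi_2-\varphi_3)A\alpha_p=cA$, where $c=(\varphi_2-\varphi_3)\alpha_p$ for one fixed generic $p$. The map $P=c^{-1}(\varphi-\varphi(e))$ has the required properties.
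\end{proof}

\subsection{The twist and the symmetry group}

The lattice equation now has the form \eqref{lin}, with $P_i=P(f_i)$ and $Y_{ij}=Q(f_{ij})$. The two coordinates are compared by an argument in the manner of von Staudt's theorem.

\begin{lem}\label{lem:mob}
There are units $a,a'\in A^\times$, an element $\kappa$ and an automorphism $\sigma$ of $A$ such that $X=aP$ satisfies $\widehat X=\sigma(Q)\,a'$.
\end{lem}

\begin{proof}
Relation \eqref{S1} holds for the $P(f_{ij})$, because \eqref{B} gives $\alpha^{(3)}=\alpha^{(4)}\alpha^{(2)}$. It holds for the $Q(f_{ij})$ by Lemma \ref{lem:skp}.

Fix generic $f_{23},f_{24},f_{34}$. Let $h_2$ be the birational map of $A$ defined by
\[
h_2:\ r\big(P(f);P(f_{23}),P(f_{24})\big)\mapsto r\big(Q(f);Q(f_{23}),Q(f_{24})\big).
\]
Define $h_3$ and $h_4$ in the same way from the pairs $(f_{23},f_{34})$ and $(f_{24},f_{34})$. As $f_{12}$ and $f_{14}$ are still independent, \eqref{S1} gives $h_3(st)=h_4(s)h_2(t)$ for generic $s,t$. Expanding $h_3(s'st)$ in two ways, we get
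\begin{equation}\label{tau}
h_2(st)=\tau(s)h_2(t),\qquad \tau(s)=h_4(s')^{-1}h_4(s's).
\end{equation}
It follows from \eqref{tau} that $\tau$ is multiplicative and birational.

Both $P$ and $Q$ are locally invertible at the generic point $f_{23}$. So $h_2$ is regular at $0$, fixes $0$, and has an invertible differential $D$ there. Differentiating \eqref{tau} at $t=0$ gives $D(st)=\tau(s)D(t)$. The choice $t=D^{-1}(1)$ shows that $\tau$ is linear. Thus $\tau$ is an automorphism of $A$, and $h_2(s)=\tau(s)c$ for some unit $c$.

Put $\sigma=\tau^{-1}$. Then $\sigma(Q)$ is obtained from $P$ by translations, inversions and multiplications by units. Hence
\[
\sigma(Q)\,(a_{21}P+a_{22})=a_{11}P+a_{12}
\]
for an invertible matrix $(a_{ij})$ over $A$. Evaluation at $e$ gives $a_{12}=0$, so $a_{11}$ and $a_{22}$ are units. Take $a=a_{11}$, $a'=a_{22}$ and $\kappa=a_{22}^{-1}a_{21}a_{11}^{-1}$.
\end{proof}

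\begin{proof}[Proof of Theorem \ref{main}(ii)]
In the coordinate $X$ the lattice equation is \eqref{kp}. Writing $Y=\widehat X$, we can put it in the separated form
\begin{equation}\label{sep}
\sigma\Big(r\big(X(p_1);X(p_2),X(p_3)\big)\Big)=\big(Y(q_2)-Y(q_3)\big)\big(Y(q_1)-Y(q_3)\big)^{-1}.
\end{equation}
Since $E$ is invariant, each side is invariant under right translations of its triple. Freezing the first and third points, we obtain for every $g\in G$ units $\lambda(g),\rho(g)$ such that $X(fg)-\lambda(g)X(f)$ and $Y(fg)-Y(f)\rho(g)$ do not depend on $f$. As $X$ and $Y$ are regular and zero at $e$, they are regular everywhere, and
\[
X(fg)=\lambda(g)X(f)+X(g),\qquad Y(fg)=Y(f)\rho(g)+Y(g).
\]
So $G$ acts affinely on $A$, and $X$ is the orbit map of $0$. The stabilizer of $0$ is trivial because $X$ is birational.

Put $b=X(g)$. The identity $(1-\kappa Y)(1+\kappa X)=1$ shows that $1+\kappa b$ is invertible, and then so is $1+b\kappa$. Write $\lambda(g)=(1+b\kappa)\zeta$. By \eqref{diff}, the rule for $Y$ becomes
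\[
\zeta X(1+\kappa\zeta X)^{-1}(1+\kappa b)^{-1}=X(1+\kappa X)^{-1}\rho(g)
\]
for generic $X\in A$. The linear terms in $X$ show that $\zeta$ is central and that $\rho(g)=\zeta(1+\kappa b)^{-1}$. The quadratic terms then give $\zeta\kappa=\kappa$. So $g\mapsto(b,\zeta)$ embeds $G$ in $\mathcal G$. We have obtained a datum whose map is $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The substitution \eqref{rescale} is the change of coordinate $f\mapsto af$ in \eqref{kp} and \eqref{action}. So equivalent data give gauge equivalent maps.

Conversely, a gauge equivalence respects the relation $v=xz$, and is an isomorphism of groups. We may thus assume that two data define the same map on $G$, in coordinates $X:G\to A$ and $X':G\to A'$. When $\g$ is identified with $A$ by $dX(e)$, the operator $\alpha_p$ is left multiplication by the left side of \eqref{sep}. These operators span a copy of $A$ in $\mathrm{End}\,\g$, and equally a copy of $A'$. Hence there is an isomorphism $j:A\to A'$ with
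\[
r\big(X'(p_1);X'(p_2),X'(p_3)\big)=j\Big(r\big(X(p_1);X(p_2),X(p_3)\big)\Big).
\]
Freezing $p_1,p_3$ and using $X(e)=X'(e)=0$, we get $X'=a\,j(X)$ with $a$ a unit. After an equivalence of data, $A'=A$ and $X'=X$. The expression for $\alpha_p$ now gives $\sigma'=\sigma$. The formulas for $u$ and $w$ in \eqref{normal} give $\kappa'=\kappa$ and $\zeta'=\zeta$.
\end{proof}

\section{Scalar and multi--field maps}\label{sec:ex}

\subsection{One--dimensional groups}

For $d=1$ the classification can be completed without unitality.

\begin{thm}\label{scalar}
Up to gauge equivalence there are exactly four tetrahedron maps of octahedron type on one--dimensional groups. With $s=x+z+xz$, they send $(x,y,z)$ to
\begin{align*}
R_1&=\Big(\frac{xy}{x+z},\ x+z,\ \frac{yz}{x+z}\Big),&
R_2&=\Big(\frac{xy(1+z)}{s+yz},\ s,\ \frac{yz}{s}\Big),\\[1mm]
R_3&=\Big(\frac{xy(1+z)}{s},\ s,\ \frac{yz}{s+xy(1+z)}\Big),&
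R_4&=\Big(x+\frac yz,\ xz,\ \frac{yz}{y+xz}\Big).
\end{align*}
In particular there is none on an elliptic curve.
\end{thm}

All four maps are known. The first is the Hirota map, $R_2$ and $R_4$ are Sergeev's maps (25) and (19) up to conjugation \cite{sergeev}, and $R_3$ is the map discovered in \cite{knpt}. So the scalar list of \cite{knpt} is complete in this class.

\begin{proof}
In the unital case $A=\CC$ and $\sigma=\mathrm{id}$. If $\kappa\ne0$, then $\zeta=1$ and we can scale to $\kappa=1$, which gives $R_2$. If $\kappa=0$, then $G$ is the group of translations, or the stabilizer of a nonzero point, which we scale to $-1$. So $\zeta=1$ or $\zeta=1+b$, which gives $R_1$ or $R_3$. These three data are inequivalent. The map $R_4$ is not unital, and we must show that it is the only such map.

Identity \eqref{pex} was derived without unitality. For $d=1$ it shows that $\Lambda_p(u)=\beta\,\theta(u)$, where $\theta$ is a character of $G$ and $\beta$ depends only on $p$.

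If $G$ is $\CC$ or an elliptic curve, then $\theta=1$ and $m_p(a,b)=\alpha a+\beta b+c$ with $\alpha+\beta=1$. On an elliptic curve $\alpha$ is an automorphism, so it does not depend on $p$. Then \eqref{B} gives $\alpha=1$ and $\beta=0$, which is excluded.

If $G=\CC^\times$, write $\theta(u)=u^{-k}$. For $k=0$ we get $m_p=c\,a^{1-\beta}b^{\beta}$, which cannot be birational in both $a$ and $b$. For $k\neq0$ we get $m_p^k=\alpha a^k+\beta b^k$ with $\alpha\beta\ne0$. The right side has simple zeros, so $k=\pm1$. Conjugating by inversion if necessary, we have $m_p(a,b)=\alpha a+\beta b$.

In both remaining cases $F_p$ and $H_p$ are affine maps of the line. By \eqref{B} and \eqref{C}, the closure of each family is a connected subgroup of $\mathrm{Aff}(\CC)$. Both subgroups have the dimension of the family $m_p$, which is $1$ or $2$.

A one--dimensional connected subgroup is open in a line in the plane of coefficients. So in dimension $1$ the closure of the family $m_p$ is a line. Since both subgroups contain the identity, this line passes through $m=a$ and $m=b$. Then $m_p=\alpha a+(1-\alpha)b$, and $R$ is unital.

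In dimension $2$, the closure of the set of pairs $(F_p,z^{-1})$ is a connected group which is a finite cover of $\mathrm{Aff}(\CC)$. Its largest commutative quotient is a one--dimensional torus, and it maps onto $G$. Hence $G=\CC^\times$, and the pairs $(\alpha,z)$ lie in a one--dimensional torus. As $\alpha$ is rational in $(x,z)$, we get $\alpha=z^i$ for an integer $i$. In the same way \eqref{C} gives $\beta=x^j$. Birationality in $p_1$, $p_2$ and $p_3$ forces $j=-i=\pm1$.

The choice $j=1$ is $R_4$. For $j=-1$ take $f_1=\dots=f_4=f_{12}=f_{23}=f_{34}=1$, so that $f_{13}=f_{24}=2$ and $f_{14}=3$. The coefficients of $b$ on the two sides of \eqref{B} are then $1/2$ and $8/3$, so this choice fails.
\end{proof}

\subsection{Matrix algebras}

\begin{prop}\label{matrix}
Up to gauge equivalence, the maps with $A=\mathrm{Mat}_n(\CC)$ form two disjoint families:
\begin{gather}
v=x+z+z\kappa x,\qquad w=v^{-1}zy,\qquad u=(y-w)(1+\kappa w)^{-1},\label{famI}\\[1mm]
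v=x+z+\mathrm{tr}(\mu z)\,x,\qquad u=y-v^{-1}zy,\qquad w=\frac{v^{-1}zy}{1+\mathrm{tr}(\mu u)},\label{famII}
\end{gather}
where $\kappa$ and $\mu\ne0$ are constant matrices. Two members of one family are gauge equivalent if and only if their matrices are similar up to a nonzero factor.
\end{prop}

\begin{proof}
Every automorphism of $A$ is inner, so \eqref{rescale} reduces $\sigma$ to the identity. The equivalences which remain are similarities and the substitutions \eqref{rescale} with scalar $a$.

The character $\zeta$ takes scalar values, and $\zeta=1$ gives \eqref{famI}. Otherwise $\kappa=0$, and the kernel of $\zeta$ is the group of translations by a hyperplane $L\subset A$. On the line $A/L$ the group $G$ acts as the stabilizer of a point, which is not $0$. Choose the linear coordinate $\mathrm{tr}(\mu f)$ on $A/L$ so that this point is $-1$. Then $\zeta(b)=1+\mathrm{tr}(\mu b)$, which gives \eqref{famII}. Conversely, every $\mu\ne0$ defines such a group.
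\end{proof}

Each family has $n-1$ moduli. The values $\kappa=0$ and $\kappa=1$ in \eqref{famI} belong to the matrix potential and modified KP equations. A fixed element is inserted into products in a similar way in the polynomial tetrahedron maps of \cite{igonin}. Family \eqref{famII} is a matrix version of $R_3$. For $n\ge2$ we have not seen it in the literature, nor \eqref{famI} with a singular $\kappa\neq0$.

\begin{ex}
The multi--field maps of \cite[Section 4]{knpt} all have $\kappa=0$. The map built from cycle matrices has $A=\CC^n$, $\zeta=1+b$, and a cyclic shift for $\sigma$. The complex Calapso map complexifies to $A=\CC^2$, $\zeta=1$, with $\sigma$ exchanging the factors. The two quaternionic maps complexify to \eqref{famI} with $n=2$, one of them after transposition.
\end{ex}

\subsection{A non--unital map with two fields}

Unitality cannot be omitted from Theorem \ref{main} for $d=2$ either. For a field with values in $\CC^2$, write $[a,b]=\det(a,b)$ and consider
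\begin{equation}\label{det}
[f_1,f_2]\,f_{12}+[f_2,f_3]\,f_{23}+[f_3,f_1]\,f_{13}=0 .
\end{equation}
By Cramer's rule this says that
\[
[p_1,p_2]:[p_1,p_3]:[p_2,p_3]=[q_2,q_3]:[q_1,q_3]:[q_1,q_2].
\]
The latter relation is symmetric in $p$ and $q$, so the equation has a unique solution for each variable. It is invariant under $\mathrm{GL}_2$ acting on either triple. Reduction by the diagonal torus gives, for $i=1,2$,
\begin{equation}\label{detmap}
u_i=\frac{z_1z_2(x_1-x_2)\,y_i+z_1-z_2}{x_1z_1-x_2z_2},\qquad v_i=x_iz_i,\qquad w_i=\frac{y_i}{u_i}.
\end{equation}

\begin{prop}
The map \eqref{detmap} is a non--unital tetrahedron map of octahedron type.
\end{prop}

\begin{proof}
Put $C_{ij}=[f_i,f_j]$. The four unshifted equations are solved by $C_{ij}f_{ij}=s_i-s_j$ with arbitrary vectors $s_i$, which proves \eqref{A}.

Let $\Delta_{lij}=[s_l-s_i,s_l-s_j]$. This is skew in all three indices, and $[f_{il},f_{jl}]=\Delta_{lij}/(C_{li}C_{lj})$. Define vectors $\rho_k$ by $\Delta_{lij}f_{lij}=\varepsilon_{lijk}\rho_k$, where $\varepsilon$ is the sign of the permutation. The equation shifted in direction $l$ becomes $\sum_kC_{lk}\rho_k=0$. The matrix $C$ has rank two, and any two of its rows are generically independent. So any two shifted equations imply the others, which proves \eqref{B} and \eqref{C}. Finally, $u\ne(1,1)$ at $y=(1,1)$ for generic $x,z$.
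\end{proof}

\section{Conclusions and Perspectives}\label{sec:concl}

For unital maps, the correspondence of \cite{knpt} between tetrahedron maps and symmetric equations of octahedron type has a complete description in every dimension. The only lattice equation which occurs is \eqref{kp}. Its algebra is an invariant of the map, being spanned by the derivatives $\partial u/\partial y$ at $y=e$. The symmetry group is always linear. Moreover, by \eqref{normal} each map is a composition of two maps in two variables, which communicate through $v^{-1}z$. This is the shape from which the construction of Kashaev and Sergeev \cite{ks} starts, and here it is a consequence of the tetrahedron equation.

Two problems remain open. The first is to classify the non--unital maps for $d\ge2$. Equation \eqref{det} suggests that the list is richer than products of $R_4$ with the maps \eqref{normal}. The second is to drop the symmetry and to extend the classification of \cite{abs} to vector fields. Identity \eqref{A} is still available in that setting, but Lemma \ref{lem:rigid} uses the symmetry and would have to be replaced.

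\end{document}
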